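\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Core}{\mathcal C}
\newcommand{\FPNP}{\mathrm{FP}^{\mathrm{NP}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Fix}{fix}
\title{The Nucleolus of Packing Games\\ with a Min-Max Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a min-max theorem and a tractable nonempty core do not make the nucleolus of a packing game tractable. For games with the integer rounding property, we prove that a nonempty core determines the nucleolus, and that computing the nucleolus is nevertheless $\FPNP$-complete. It is NP-hard even to decide whether a given group of players receives almost everything or almost nothing. Computing the nucleolus remains NP-hard when the game packs common spanning sets of three partition matroids. It is also NP-hard for the $T$-join game, a totally balanced extension of the simple flow game whose core is the convex hull of the minimum $T$-cuts.
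\end{abstract}

\section{Introduction}

Let each player own one unit of one of $d$ resources, and let every integer vector of resources in a polyhedron $P$ earn one unit of revenue. The value of a coalition is the number of such vectors that its members can supply. If $P$ has the integer decomposition property, this number is the integer part of the optimum of a linear program~\cite{BT}. We then call the game a \emph{rounding game}. The simple flow game~\cite{KZ}, the network strength game~\cite{BB}, the matroid packing game~\cite{MP}, and the $S$-$T$ transversal game of Liu, Xiao and Fang~\cite{ST} are rounding games with a single owner for each resource. In each case the decomposition property is a classical packing theorem~\cite{KS,Sch}.

For example, suppose that each worker has a trade, a location and a language. A crew needs a prescribed number of workers with each of these attributes. Counting the workers with one attribute bounds the number of crews that a coalition can staff. If the best of these bounds is attained for every workforce, the workers play a rounding game.

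Linear programming duality describes the cores of packing games and linear production games~\cite{DIN,Owen}. The nucleolus~\cite{Schmeidler} has been treated one class at a time. Polynomial time algorithms are known for simple flow games~\cite{DFS,LXF,PRB}, network strength and arboricity games~\cite{BB,EE}, matroid packing and covering games~\cite{MP,MC}, and $S$-$T$ transversal games with a nonempty core~\cite{ST}. These results raise the question whether a min-max theorem and an efficiently described nonempty core always suffice.

The nucleolus is NP-hard to compute for minimum cost spanning tree games~\cite{FKK}, capacitated flow games~\cite{DFS}, $b$-matching games~\cite{KTZ}, and weighted voting games~\cite{EGGW}. In these classes the core or the least core is already intractable~\cite{BKPW,EGGW,FKFH,FZCD}. K\"onemann and Toth~\cite{KT} and Ebert and Ellerbrock~\cite{EE} showed that finding a coalition of minimum excess can become harder when a linear subspace must be avoided. Their results concern a subroutine of Maschler's scheme and give no lower bound for the nucleolus itself. Greco, Malizia, Palopoli and Scarcello~\cite{GMPS} showed that the nucleolus can be computed in $\FPNP$ whenever the coalition values can be computed in polynomial time.

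We answer the question negatively, unless $\mathrm P=\mathrm{NP}$. We first extend a tangent cone argument of~\cite{ST} to show that the nucleolus of a rounding game with a nonempty core is determined by the integer points of the dual cone of the core. We then encode satisfiability in these points. The nucleolus turns out to be $\FPNP$-complete (Theorem~\ref{thm:complete}), so it is as hard as for arbitrary games with polynomial time values. It is also NP-hard to tell whether one type of player receives almost all or almost none of the revenue (Theorem~\ref{thm:gap}). The $S$-$T$ connectors are the common spanning sets of two matroids, and we prove NP-hardness for three partition matroids, the situation of the example above (Theorem~\ref{thm:three}). Finally we prove NP-hardness for the $T$-join game, in which a max-flow min-cut theorem holds on every graph (Theorem~\ref{thm:join}). In all these games the core is nonempty, and coalition values and core membership can be computed in polynomial time.

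Our hard rounding games have several owners for each resource, and the $T$-join game packs fractionally. We do not settle the case of rounding games with a single owner for each resource.

\section{Preliminaries}

\subsection{Cooperative games}
Let $(N,v)$ be a profit game, so that $v:2^N\to\R$ and $v(\varnothing)=0$. For $x\in\R^N$ and $C\subseteq N$, put $x(C)=\sum_{i\in C}x_i$. An \emph{allocation} is a vector $x$ with $x(N)=v(N)$ and $x_i\ge v(\{i\})$ for all $i$. The \emph{excess} of $C$ is $e(C,x)=x(C)-v(C)$, and the \emph{core} $\Core$ consists of the allocations with no negative excess. The \emph{nucleolus} $\eta$ is the allocation whose excesses, sorted in nondecreasing order, are lexicographically largest. It is unique, pays interchangeable players equally, and belongs to every nonempty core~\cite{Schmeidler}.

Let $X$ be a polytope of allocations with more than one point. Write $\Fix(X)$ for the family of coalitions whose payoff is constant on $X$, and put
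\[
 m_X(x)=\min\{e(C,x):C\notin\Fix(X)\}\qquad(x\in X).
\]
The maximizers of $m_X$ form a polytope of smaller dimension, which contains $\eta$ if $X$ does. Maschler's scheme repeats this step until one point remains~\cite{MPS}.

We write $\chi^A$ for the incidence vector of a set $A$, $\chi^i$ for a unit vector, and $\one$ for the vector of ones.

\subsection{Rounding games}
Let $P\subseteq\R^d_+$ be a nonempty rational polyhedron with $P=P+\R^d_+$. It has the \emph{integer decomposition property} if, for each integer $j\ge1$, every integer vector of $jP$ is a sum of $j$ integer vectors of $P$. Such a polyhedron is integral. Call its minimal integer vectors \emph{bundles}.

A \emph{rounding game} is given by such a polyhedron and a positive integer vector $c$ that dominates every bundle. There are $c_i$ players of \emph{type} $i$. We assume that no bundle is zero or a unit vector. For a coalition $C$, let $u(C)\in\Z^d$ count its players of each type. The value $v(C)$ is the largest $j$ for which $u(C)$ dominates a sum of $j$ bundles. Let $\rho(u)$ be the maximum value of a fractional packing of bundles under $u$. Duality and the decomposition property give
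\begin{equation}\label{eq:minmax}
 \rho(u)=\min\{y^\top u:y\ge0,\ y^\top p\ge1\text{ for all }p\in P\},
 \qquad v(C)=\lfloor\rho(u(C))\rfloor .
\end{equation}
Put $k=v(N)$. In complexity statements the players are listed individually, and $P$ is given by a list of inequalities or of generating points. Coalition values can then be found by linear programming.

The next lemma is well known for polytopes~\cite{BGT}.

\begin{lemma}\label{lem:dilate}
If $Q=Q+\R^d_+$ is an integral polyhedron in $\R^d_+$, then $dQ$ has the integer decomposition property.
\end{lemma}
\begin{proof}
An integer vector $u\in jdQ$ dominates a nonnegative combination $\sum_i\lambda_iq_i$ of at most $d+1$ vertices of $Q$ with $\sum_i\lambda_i=jd$. The fractional parts of the $\lambda_i$ sum to an integer less than $d+1$, so $\sum_i\lfloor\lambda_i\rfloor\ge(j-1)d$. From the integer parts form $j-1$ sums of $d$ vertices each. Subtracting these sums from $u$ leaves an integer vector of $dQ$.
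\end{proof}

\section{The core and its integer directions}

\subsection{The core}
Identify $y\in\R^d$ with the vector that pays $y_i$ to each player of type $i$, and put
\[
 Y=\{y\in\R^d_+:y^\top c=k,\ y^\top p\ge1\text{ for all }p\in P\}.
\]
The criterion in the next lemma is that of Deng, Ibaraki and Nagamochi~\cite{DIN}.

\begin{lemma}\label{lem:core}
The core of a rounding game is nonempty if and only if $\rho(c)=k$. In this case $\eta\in Y\subseteq\Core$. If $k\ge2$ and $c/k$ is integral, then $\Core=Y$.
\end{lemma}
\begin{proof}
Each bundle is the count vector of a coalition of value one, and $u(C)$ dominates a sum of $v(C)$ bundles. Thus $Y$ is the set of core allocations that are constant on each type. It contains $\eta$ if the core is nonempty. Since $k\le\rho(c)$, formula~\eqref{eq:minmax} shows that $Y\ne\varnothing$ exactly when $\rho(c)=k$.

Suppose that $k\ge2$ and $c/k$ is integral. Every coalition with count vector $c/k$ belongs to a partition of $N$ into $k$ such coalitions, so it receives exactly one unit in the core. Exchanging a member for a nonmember of the same type shows that the two are paid equally.
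\end{proof}

For the rest of this section the core is nonempty. Define
\[
 K=\{z\in\R^d:y^\top z\ge0\text{ for all }y\in Y\}.
\]
The nonzero objectives minimized over $P$ at $c/k$ are exactly the positive multiples of the points of $Y$. Hence $K$ is the tangent cone of $P$ at $c/k$. We call the members of $K\cap\Z^d$ \emph{integer directions}. They include the unit vectors.

\subsection{Integer directions and coalition excesses}
The following lemma and its proof are adapted from~\cite[Lemma~5.2]{ST}, which treats $S$-$T$ connectors.

\begin{lemma}\label{lem:directions}
Regard excesses as functions of $y\in Y$. Every excess has the form $y^\top z$ for an integer direction $z$. For every integer direction $z$, the function $y^\top z$ is a sum of excesses.
\end{lemma}
\begin{proof}
Let $p$ be one of $k$ bundles whose sum is at most $c$. Then $y^\top p=1$ on $Y$. The integer vector $z=u(C)-v(C)p$ satisfies $y^\top z=e(C,y)\ge0$ on $Y$, which proves the first statement.

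Given an integer direction $z$, choose a positive integer $q$ with $qc+z\in qkP$. Write $qc+z=p_1+\dots+p_{qk}+w$ with bundles $p_l$ and $w\in\Z^d_+$. On $Y$ we obtain
\[
 y^\top z=\sum_{l=1}^{qk}(y^\top p_l-1)+\sum_{i=1}^dw_iy_i .
\]
The first sum consists of excesses of coalitions of value one, and $y_i$ is the excess of a singleton.
\end{proof}

\begin{theorem}\label{thm:lattice}
Let $X\subseteq Y$ be a polytope with more than one point. For every $y\in X$,
\begin{equation}\label{eq:lattice}
 m_X(y)=\min\{y^\top z:z\in K\cap\Z^d,\ x^\top z\text{ is not constant for }x\in X\}.
\end{equation}
In particular, the polytope $Y$ determines the nucleolus.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:directions}, the excess of each coalition outside $\Fix(X)$ occurs on the right. Conversely, a function on the right is a sum of nonnegative excesses, at least one of which varies on $X$. Its value at $y$ is therefore at least $m_X(y)$. Maschler's scheme started at $Y$ now depends only on $Y$.
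\end{proof}

For general games the core does not determine the nucleolus~\cite{MPS}. Theorem~\ref{thm:lattice} gives two tractable cases, which delimit the hardness results below.

\begin{proposition}\label{prop:easy}
The nucleolus of a rounding game with a nonempty core can be computed in polynomial time in each of the following cases.
\begin{enumerate}
 \item The dimension of $Y$ is bounded by a constant.
 \item $P=\{u\ge0:Au\ge b\}$, where $A$ is the incidence matrix of a loopless graph.
\end{enumerate}
\end{proposition}
\begin{proof}
By the ellipsoid method it suffices to solve~\eqref{eq:lattice} at each stage; see~\cite{GLS,LXF}.

In the first case, take an integer basis $a_1,\ldots,a_l$ of the linear space parallel to $X$. A direction $z$ is admissible in~\eqref{eq:lattice} exactly when $a_i^\top z\ge1$ or $a_i^\top z\le-1$ for some $i$. This gives $2l$ integer programs. They depend only on the orthogonal projection of $z$ onto the span of $Y$, which ranges over a lattice of bounded rank. We can separate over $K$ by optimizing over $Y$, so Lenstra's algorithm applies~\cite[Section~6.7]{GLS}.

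In the second case $K=\{z:A'z\ge0\}$, where $A'$ consists of the rows tight at $c/k$, and $y^\top z$ depends only on $A'z$. Consider a component of the subgraph induced by the tight vertices. If an edge leaves it, the lattice $A'\Z^d$ is unrestricted on this component. Otherwise the restriction is that the two color classes have equal sums if the component is bipartite, and that the sum is even if it is not. Thus every nonnegative lattice vector is a sum of nonnegative lattice vectors with coordinate sum at most two. Only these need to be compared in~\eqref{eq:lattice}.
\end{proof}

\subsection{The second linear program}
The step of Maschler's scheme that starts at $Y$ can be normalized as
\begin{equation}\label{eq:second}
 \begin{alignedat}{2}
  \min_x\quad &c^\top x\\
  \text{s.t.}\quad &x^\top z\ge1 &&\qquad(z\in K\cap\Z^d,\ z\ne0).
 \end{alignedat}
\end{equation}
Every feasible solution satisfies $x\ge\one$.

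\begin{proposition}\label{prop:second}
If $d\ge2$ and $K$ is pointed, then $\eta=kx/(c^\top x)$ for some optimal solution $x$ of~\eqref{eq:second}.
\end{proposition}
\begin{proof}
Since $K$ is pointed, the affine hull of $Y$ is the hyperplane $y^\top c=k$. A nonzero integer direction with constant value on $Y$ is thus a positive multiple of $c$. It dominates $\chi^1$, whose value is not constant. By Theorem~\ref{thm:lattice}, $m_Y(y)$ is the minimum of $y^\top z$ over all nonzero integer directions.

The function $m_Y$ is positive on the relative interior of $Y$, so its maximum $\varepsilon=m_Y(\eta)$ is positive. The vector $\eta/\varepsilon$ is feasible in~\eqref{eq:second} with value $k/\varepsilon$. Any feasible $x$ is nonnegative on the rational cone $K$. Hence $y=kx/(c^\top x)$ belongs to $Y$, and $k/(c^\top x)\le m_Y(y)\le\varepsilon$. Therefore $\eta/\varepsilon$ is optimal.
\end{proof}

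\section{The nucleolus of rounding games}

\subsection{Games with a prescribed cone}

\begin{lemma}\label{lem:realize}
Let $d\ge2$, let $\gamma\in\Z^d$ be positive, and let $\mathcal R\subseteq\Z^d$ be a nonempty finite set such that $\cone(\mathcal R)+\R^d_+$ is pointed. There is a rounding game with $k=2$, $\Core=Y\ne\varnothing$, and $K=\cone(\mathcal R)+\R^d_+$, in which $c$ is a multiple of $\gamma$. It can be constructed in time polynomial in the unary encoding length of $\mathcal R$ and $\gamma$.
\end{lemma}
\begin{proof}
Let $M$ be one more than the largest absolute value of an entry in $\mathcal R$. Put
\[
 Q=M\gamma+\conv(\mathcal R\cup\{0\})+\R^d_+,\qquad P=dQ,\qquad c=2dM\gamma .
\]
Lemma~\ref{lem:dilate} gives the decomposition property. The vertices of $P$ lie between $d\one$ and $c$, and hence so do the bundles. The tangent cone of $P$ at $c/2$ is the given cone. As it is pointed, some nonzero $y\ge0$ is minimized over $P$ at $c/2$. Thus $\rho(c)=2$, and Lemma~\ref{lem:core} applies.
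\end{proof}

\subsection{Labelings and integer directions}\label{sec:labels}
A \emph{labeling instance} is a loopless digraph with $s$ vertices, a nonempty finite set $L_w$ for each vertex $w$, and a map $\pi_{ww'}:L_w\to L_{w'}$ for each arc $ww'$. A labeling chooses $l_w\in L_w$ for every $w$. It \emph{satisfies} $ww'$ if $\pi_{ww'}(l_w)=l_{w'}$.

Let $I$ be the set of pairs $(w,l)$ with $l\in L_w$. For an integer $t\ge1$, let $\Lambda_t$ consist of the vectors $\lambda\in\Z^I_+$ with
\[
 \sum_{l\in L_w}\lambda_{w,l}=t,\qquad
 \sum_{l:\,\pi_{ww'}(l)=l'}\lambda_{w,l}=\lambda_{w',l'}
\]
for all vertices $w$, arcs $ww'$, and labels $l'\in L_{w'}$. The members of $\Lambda_1$ are the labelings that satisfy every arc. Subtracting one vertex equation from the others puts the system in the form $\one^\top\lambda=st$, $W\lambda=0$, where $W$ has entries in $\{0,\pm1\}$. Let $J$ index the rows of $W$.

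Fix a positive integer $q$. For $\lambda\in\R^I_+$, define a vector $\zeta(\lambda)$ with coordinates in $I\cup J\cup\{a,o\}$ by
\[
 \zeta(\lambda)_I=\lambda,\qquad \zeta(\lambda)_J=\frac{W\lambda}{q},\qquad
 \zeta(\lambda)_a=\frac{\one^\top\lambda}{s},\qquad \one^\top\zeta(\lambda)=0 .
\]
The last equation determines the coordinate $o$. When further coordinates are introduced, $\zeta(\lambda)$ is zero on them. The vectors $r_i=\zeta(qs\chi^i)$, $i\in I$, are integral and have $a$-coordinate $q$. They generate the cone $F=\zeta(\R^I_+)$.

\begin{lemma}\label{lem:height}
Every nonzero integer vector $z\in F$ has $z_a\ge1$. For an integer $t$ with $1\le t<q/s$, the integer vectors of $F$ with $z_a=t$ are the vectors $\zeta(\lambda)$ with $\lambda\in\Lambda_t$.
\end{lemma}
\begin{proof}
The coordinate $\zeta(\lambda)_a$ is positive for $\lambda\ne0$. If $\zeta(\lambda)$ is integral with $a$-coordinate $t$, each entry of $W\lambda$ is a multiple of $q$ of absolute value at most $st<q$. Hence $\lambda\in\Lambda_t$. Conversely, $\zeta(\lambda)$ is integral for $\lambda\in\Lambda_t$.
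\end{proof}

In both reductions below, $\one$ is nonnegative on $K$. We consider vectors $x=\one+\beta$ with $\beta$ also nonnegative on $K$. By integrality, such a vector satisfies every constraint of~\eqref{eq:second} except possibly those with $\one^\top z=0$.

\subsection{The complexity of the nucleolus}

\begin{theorem}\label{thm:complete}
Computing the nucleolus of a rounding game is $\FPNP$-complete. This holds even when $k=2$ and $\Core=Y\ne\varnothing$, so that core membership can be tested by linear programming.
\end{theorem}
\begin{proof}
Membership in $\FPNP$ follows from~\cite{GMPS}. For hardness we reduce from finding the lexicographically smallest satisfying assignment of a satisfiable $3$-CNF formula, which is $\FPNP$-complete~\cite{Krentel}.

Let the variables be $1,\ldots,n$. Form a labeling instance with a vertex for each variable and each clause. The labels of a variable are its truth values, and the labels of a clause are the assignments to its variables that satisfy it. Each clause has an arc to each of its variables, with the restriction map. Then $\Lambda_1$ is the set of satisfying assignments. Denote the coordinate $(i,\mathrm{true})\in I$ by $i$.

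Take $q=s+1$ and add two coordinates $0$ and $o'$. Let $\mathcal R$ consist of the vectors $r_i$ for $i\in I$ and the vectors
\[
 f_0=2\chi^0-\chi^o-\chi^{o'},\qquad f_i=2\chi^i-\chi^{i-1}\quad(1\le i\le n).
\]
The vector $\one+(\chi^a+\chi^0)/2$ is positive on $\mathcal R$ and on the unit vectors, so their cone $K$ is pointed. Apply Lemma~\ref{lem:realize} with $\gamma_a=1$ and all other entries of $\gamma$ equal to $2$. Put
\[
 \omega=\min_{\lambda\in\Lambda_1}\sum_{i=1}^n2^{-i-1}\lambda_i<\frac12 .
\]
The binary digits of $\omega$ give the required assignment. Let $\beta_i=2^{-i-1}$ for $0\le i\le n$, let $\beta_a=1-\omega$, and let $\beta$ vanish elsewhere. We claim that $x^*=\one+\beta$ is the unique optimal solution of~\eqref{eq:second}.

We have $\beta^\top f_0=1$, $\beta^\top f_i=0$ for $i\ge1$, and $\beta^\top r_i\ge0$. Thus $\beta$ is nonnegative on $K$. The generators of $K$ have nonnegative coordinate sums, and only $f_0$ and the $r_i$ have sum zero. A nonzero integer direction with $\one^\top z=0$ therefore has the form $z=\mu f_0+z'$ with $\mu\ge0$ and $z'\in F$. Since $\mu=-z_{o'}$, both $\mu$ and $z'$ are integral. If $\mu\ge1$, then $\beta^\top z\ge1$. If $z'_a\ge2$, then $\beta^\top z\ge2(1-\omega)>1$. In the remaining case Lemma~\ref{lem:height} gives $z=\zeta(\lambda)$ with $\lambda\in\Lambda_1$, and $\beta^\top z\ge(1-\omega)+\omega=1$. Hence $x^*$ is feasible.

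Let $x$ be feasible and put $\Delta=x-x^*$. The constraints for $f_0,\ldots,f_n$ and the unit vectors give $x_0\ge3/2$ and $x_i\ge(1+x_{i-1})/2$. By induction, $\Delta_j\ge0$ for every coordinate $j\ne a$. Let $z^*=\zeta(\lambda^*)$, where $\lambda^*$ attains $\omega$. The constraint for $z^*$ is tight at $x^*$, so $\Delta^\top z^*\ge0$. Also $z^*\le\one$ and $z^*_a=1$. Consequently
\[
 \gamma^\top\Delta=\Delta^\top z^*+\sum_{j\ne a}(2-z^*_j)\Delta_j\ge0,
\]
with equality only for $\Delta=0$. This proves the claim. Proposition~\ref{prop:second} now gives $\eta_a/\eta_o=2-\omega$.
\end{proof}

This reduction reads many digits of the nucleolus. The next theorem shows that a coarse approximation is already hard.

\begin{theorem}\label{thm:gap}
Fix $0<\alpha<1/2$. Given a rounding game with $k=2$ and $\Core=Y\ne\varnothing$, and the set $B$ of players of one type, it is NP-hard to distinguish $\eta(B)\ge(1-\alpha)k$ from $\eta(B)\le\alpha k$.
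\end{theorem}
\begin{proof}
Fix an integer $\theta\ge2/\alpha$. By the PCP theorem and parallel repetition~\cite{ALMSS,Raz}, it is NP-hard to distinguish labeling instances with $\Lambda_1\ne\varnothing$ from those in which every labeling satisfies less than a fraction $\theta^{-2}$ of the arcs. In the second case $\Lambda_t=\varnothing$ for all $t\le\theta^2$. Indeed, given $\lambda\in\Lambda_t$, choose the labels independently with probabilities $\lambda_{w,l}/t$. The image under $\pi_{ww'}$ of any label chosen at $w$ has probability at least $1/t$ at $w'$.

Add one coordinate $b$ to those of Section~\ref{sec:labels}, and let $d$ be the resulting number of coordinates. Since $|I|\ge s$, we have $d>s$. Put
\[
 q=\theta^2d,\qquad \mathcal R=\{r_i,\ \chi^b-r_i:i\in I\}.
\]
The vector $\one+\chi^a/(2q)$ is positive on $\mathcal R$ and on the unit vectors. Apply Lemma~\ref{lem:realize} with $\gamma_o=\theta d$ and all other entries of $\gamma$ equal to one. Let $B$ be the set of players of type $b$.

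Let $t$ be the least $a$-coordinate of a nonzero integer vector of $F$, and let $z$ attain it. By Lemma~\ref{lem:height}, we have $t=1$ in the first case and $t>\theta^2$ in the second. The vector $\beta=(\chi^a+q\chi^b)/t$ is nonnegative on $K$, and the directions of coordinate sum zero lie in $F$. Thus $\one+\beta$ is feasible in~\eqref{eq:second}.

Every feasible $x$ satisfies $x^\top r_i\le x_b-1$ for $i\in I$. Since $z$ is a nonnegative combination of the $r_i$ with coefficient sum $t/q$, we obtain $1\le x^\top z\le(x_b-1)t/q$. Hence $x\ge\one+(q/t)\chi^b$. Under the objective $\gamma$, this lower bound is within $1/t\le1$ of the feasible vector $\one+\beta$. Every optimal $x$ therefore satisfies
\[
 \frac qt\le x_b\le\frac qt+2,\qquad
 \theta d\le\sum_{j\ne b}\gamma_jx_j\le(\theta+1)d .
\]
By Proposition~\ref{prop:second}, $\eta(B)/k=x_b/(\gamma^\top x)$ for such an $x$. If $t=1$, the other types receive a fraction at most $(\theta+1)/\theta^2\le\alpha$ of the total. If $t>\theta^2$, then $x_b\le2d$ and $\eta(B)/k\le2/\theta\le\alpha$.
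\end{proof}

Every allocation $x$ satisfies $2|x(B)-\eta(B)|\le\|x-\eta\|_1\le2k$. Unless $\mathrm P=\mathrm{NP}$, no polynomial time algorithm can therefore guarantee an allocation with $\|x-\eta\|_1\le\kappa k$ for a constant $\kappa<1$.

\subsection{Three partition matroids}
Let $A$ be the incidence matrix of a hypergraph, with a column for each edge, and let $b$ be a positive integer vector. Suppose that $P=\{u\ge0:Au\ge b\}$ defines a rounding game. The players are parallel copies of the edges, and~\eqref{eq:minmax} becomes
\[
 v(C)=\min_w\left\lfloor\frac{\deg_C(w)}{b_w}\right\rfloor .
\]
Call the hypergraph \emph{tripartite} if its vertices fall into three classes and each edge has at most one vertex in each class. The coalitions of positive value are then the common spanning sets of three partition matroids. Proposition~\ref{prop:easy} gives a polynomial time algorithm for graphs. We show that it does not extend to tripartite hypergraphs.

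We reduce from monotone one-in-three satisfiability, which is NP-complete~\cite{Schaefer}. Each clause is a set of three variables, and a solution makes exactly one variable of each clause true. We may assume that every variable occurs in a clause.

\paragraph{The hypergraph.}
For each variable $i$, form a directed cycle through a node $w_i$ and one node $w_{i\ell}$ for each clause $\ell$ containing $i$. Form one more directed cycle through a node $h_0$, a node $h_i$ for each variable, and a node $h'_\ell$ for each clause. Every node $w$ gives a positive edge $w^+$ and a negative edge $w^-$ of the hypergraph. Add a positive edge $o$, and call all these edges \emph{small}. For each clause $\ell$ and sign $\sigma\in\{+,-\}$, add a \emph{gadget} of five new edges $g_1,\ldots,g_5$.

We specify each vertex by the set of edges containing it, and call this set a \emph{row}. The \emph{long row} of a gadget is
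\[
 R_{\ell\sigma}=\{g_1,g_3,g_5\}\cup\{w_{i\ell}^{\sigma}:i\in\ell\}\cup\{(h'_\ell)^{-\sigma}\}.
\]
The three classes of rows are as follows.
\begin{enumerate}
 \item The row $\{o\}$, the row $\{w^+,w^-\}$ for every node $w$, and $\{g_1,g_2\}$ and $\{g_3,g_4\}$ for every gadget.
 \item The row $\{w^+,\hat w^-\}$ for every arc $w\hat w$ of a cycle, and $\{g_2,g_3\}$ and $\{g_4,g_5\}$ for every gadget.
 \item The row $\{h_0^+\}$, the rows $\{w_i^+\}$ and $\{h_i^+,w_i^-\}$ for every variable $i$, and all long rows.
\end{enumerate}
The rows in each class are disjoint, so the hypergraph is tripartite. Let $d$ be its number of edges. Let $\gamma$ equal $1$ on small edges and $5$ on gadget edges. The entry of $A\gamma$ is $19$ on a long row, $10$ on the other gadget rows, and $1$ or $2$ on the remaining rows, which we call small.

\begin{lemma}\label{lem:vertices}
If $u$ is a vertex of $P_0=\{u\ge0:Au\ge A\gamma\}$, then $6u$ is integral.
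\end{lemma}
\begin{proof}
Call a small edge $f$ \emph{loose} if $u_f>2$. A loose edge lies in no tight small row and in at most one long row.

Suppose that the set $Z$ of small edges with nonintegral value less than $2$ is nonempty. Let $z$ equal $1$ on the positive edges of $Z$, $-1$ on its negative edges, and zero elsewhere. A tight small row either avoids $Z$ or consists of a positive and a negative edge of $Z$. Thus $z$ sums to zero on it. We now correct the sum of $z$ on each tight long row.

If the row contains a loose edge, change $z$ on that edge. Otherwise its four small edges contribute at most $8$ under $u$, so $11\le u_{g_1}+u_{g_3}+u_{g_5}\le19$. Some $g_j$ with $j$ odd then has value outside $10\Z$. Take the maximal interval of $g_1,\ldots,g_5$ that contains $g_j$ and in which consecutive edges form tight rows. All its values lie outside $10\Z$ and are therefore positive. The vector equal to $1$ on the odd members and $-1$ on the even members of this interval sums to zero on every tight row except the long row, where its sum is positive. Add a suitable multiple of it to $z$. The resulting $z$ is nonzero and preserves every constraint tight at $u$, a contradiction.

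Thus all small edges that are not loose have integral values. Fix these values. Since $u$ is a vertex, every loose edge lies in a long row. The remaining constraints split into one system for each gadget, with an integral right hand side. Its matrix consists of the four rows of a path, which form a totally unimodular matrix, and the long row. The loose edges give copies of the unit column of the long row. A square submatrix using such a column has determinant $0$ or $\pm1$. Expansion along the long row bounds every other subdeterminant by $3$ in absolute value. Cramer's rule completes the proof.
\end{proof}

\begin{theorem}\label{thm:three}
Computing the nucleolus is NP-hard for rounding games of tripartite hypergraphs, even when the core is the convex hull of all the normalized rows $A_w/b_w$.
\end{theorem}
\begin{proof}
Put $b=6dA\gamma$, so that $P=6dP_0$, and put $c=19\cdot6d\gamma$. Lemmas~\ref{lem:dilate} and~\ref{lem:vertices} give the decomposition property. No entry of a bundle exceeds the largest entry of $b$, so $c$ dominates every bundle. We have $\rho(c)=k=19$. Every row is tight at $c/k$, so $K=\{z:Az\ge0\}$. Lemma~\ref{lem:core} gives the stated core.

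Give each long row weight $1/3$. Give the rows $\{g_j,g_{j+1}\}$ of each gadget the weights $2/3,1/3,1/3,2/3$ in order. Give $\{w^+,w^-\}$ weight $2/3$ if $w$ has the form $w_{i\ell}$ or $h'_\ell$, and weight $1$ otherwise. Give $\{o\}$ weight $1$ and all other rows weight zero. The weighted sum of the rows is $\one$. Hence $\one^\top z\ge0$ on $K$, with equality exactly when $z$ sums to zero on every row of positive weight.

Let $z\in K$ have $\one^\top z=0$. Then $z_o=0$, the values on $w^+$ and $w^-$ are opposite, and the values along each gadget alternate between some $\phi_{\ell\sigma}$ and $-\phi_{\ell\sigma}$. The arc rows make $z$ constant on the positive edges of each cycle. Denote this constant by $\xi_i$ on the cycle of $w_i$ and by $t$ on the cycle of $h_0$. The third class of rows requires exactly that
\[
 0\le\xi_i\le t,\qquad 3\phi_{\ell\sigma}+\sigma\Bigl(\sum_{i\in\ell}\xi_i-t\Bigr)=0 .
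\]
If $t=0$, then $z=0$. In particular $K$ is pointed. An integral solution with $t=1$ is given by a $0$-$1$ vector $\xi$ whose sum on each clause is $1$ modulo $3$. This is precisely a solution of the satisfiability instance, and in that case $z\le\one$.

If the instance has no solution, every nonzero integer direction with $\one^\top z=0$ has $t\ge2$. The coordinate $h_0^+$ is nonnegative on $K$, so $\one+\frac12\chi^{h_0^+}$ is feasible in~\eqref{eq:second}. The minimum of $\gamma^\top x$ is then at most $\gamma^\top\one+1/2$. If the instance has a solution, let $z$ be the corresponding direction. Every feasible $x$ satisfies
\[
 \gamma^\top(x-\one)\ge z^\top(x-\one)=z^\top x\ge1 .
\]
The minimum of $\gamma^\top x$ therefore decides the instance. The edge $o$ shares no row with another edge, so $x_o=1$ at every optimum. By Proposition~\ref{prop:second}, this minimum equals $1/(6d\eta_o)$.
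\end{proof}

\section{The \texorpdfstring{$T$}{T}-join game}

\subsection{The core}
Let $G=(V,E)$ be a connected graph, with parallel edges allowed, and let $T\subseteq V$ be nonempty and of even size. A \emph{$T$-join} is an edge set whose vertices of odd degree are exactly those of $T$. A \emph{$T$-cut} is a cut $\delta(X)$ with $|X\cap T|$ odd. The \emph{$T$-join game} has player set $E$ and values
\[
 v(C)=\min\{|C\cap D|:D\text{ is a $T$-cut}\}.
\]
By the theorem of Edmonds and Johnson~\cite{EJ} and blocking duality~\cite[Chapter~29]{Sch}, a vector $x\ge0$ gives every $T$-join weight at least one exactly when it dominates a convex combination of $T$-cuts. Consequently $v(C)$ is the maximum value of a fractional packing of $T$-joins in $C$. For $|T|=2$ this is the simple flow game on an undirected network. Let $\mathcal D$ be the family of minimum $T$-cuts.

\begin{lemma}\label{lem:joincore}
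The core of the $T$-join game is $\conv\{\chi^D:D\in\mathcal D\}$, and every subgame has a nonempty core. Coalition values and core membership can be computed in polynomial time.
\end{lemma}
\begin{proof}
If $D$ attains $v(C)$, then $\chi^{C\cap D}$ is a core allocation of the subgame on $C$. A core allocation $x$ of the whole game is nonnegative and pays at least one to every $T$-join. It therefore dominates a convex combination of $T$-cuts. Since $x(E)=v(E)$, it equals this combination and only minimum cuts occur. Membership is thus tested by finding a $T$-join of minimum weight~\cite{EJ}, and a value by finding a minimum $T$-cut~\cite{PR}.
\end{proof}

\subsection{The nucleolus}
For $D\in\mathcal D$, call the nonnegative integer $s_D(C)=|C\cap D|-v(C)$ the \emph{slack} of $C$ at $D$. Say that $C$ \emph{isolates} $D$ if its slack is one at $D$ and zero at every other member of $\mathcal D$.

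\begin{lemma}\label{lem:isolate}
Suppose that $|\mathcal D|\ge2$, and put $\varepsilon=m_{\Core}(\eta)$. The nucleolus is a convex combination $\sum_{D\in\mathcal D}\mu_D\chi^D$ with $0<\mu_D\le\varepsilon$, in which $\mu_D=\varepsilon$ if and only if some coalition isolates $D$.
\end{lemma}
\begin{proof}
The function $m_{\Core}$ is positive exactly on the relative interior of the core. Hence $\varepsilon>0$, and $\eta$ is a convex combination of all the minimum cuts with positive coefficients $\mu_D$. For every coalition,
\[
 e(C,\eta)=\sum_{D\in\mathcal D}\mu_Ds_D(C).
\]
Fix $D$. For small $\alpha>0$ the vector $(\eta-\alpha\chi^D)/(1-\alpha)$ lies in the core and gives $C$ the excess $(e(C,\eta)-\alpha s_D(C))/(1-\alpha)$. Since $\eta$ maximizes $m_{\Core}$, some coalition with $s_D(C)\ge1$ must have $e(C,\eta)=\varepsilon$. Thus $\mu_D\le\varepsilon$, and in the case of equality this coalition isolates $D$.

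Conversely, the excess of a coalition isolating $D$ takes both values $0$ and $1$ on the core. Its excess $\mu_D$ at $\eta$ is therefore at least $\varepsilon$.
\end{proof}

\begin{theorem}\label{thm:join}
Computing the nucleolus of the $T$-join game is NP-hard, even when $T=V$ and $v(E)=3$.
\end{theorem}
\begin{proof}
It is NP-complete to decide whether a cubic graph $H$ is $3$-edge-colorable~\cite{Holyer}. We may treat the components separately, and a bridge excludes a coloring. So assume that $H$ is connected and bridgeless. Choose a vertex $r$ of $H$. Add four vertices $w,a_1,a_2,a_3$, and join each $a_i$ to $w$ by one edge and to $r$ by two parallel edges. Let $G$ be the resulting graph and put $T=V$.

Every $T$-cut is $\delta(X)$ for an odd set $X$ avoiding $r$. It is the disjoint union of the cuts of the old and the new vertices of $X$, and one of these two parts is odd. In computing values and minimum cuts we may therefore restrict to the odd cuts of $H$ and the odd sets of new vertices. An odd cut of $H$ has odd size at least three. The odd sets $\{w\}$, $\{a_i\}$, $\{w,a_i,a_j\}$, and $\{a_1,a_2,a_3\}$ have cuts of sizes $3$, $3$, $5$, and $9$. Thus $v(E)=3$, and $\mathcal D$ consists of $\delta(w)$, the cuts $\delta(a_i)$, and the odd cuts of $H$ with three edges.

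A single edge $a_1r$ isolates $\delta(a_1)$. Lemma~\ref{lem:isolate} gives
\[
 \eta_{a_1r}=\varepsilon,\qquad \eta_{wa_1}=\varepsilon+\mu_{\delta(w)} .
\]
Hence $\eta_{wa_1}=2\eta_{a_1r}$ exactly when some coalition isolates $\delta(w)$. We show that this happens exactly when $H$ is $3$-edge-colorable.

Suppose that $C$ isolates $\delta(w)$, and put $j=v(C)$. In $C$ the vertex $w$ has degree $j+1$ and each $a_i$ has degree $j$. This excludes $j=0$ and $j=3$. If $j=1$, then $w$ and two of the $a_i$ form a component of $(V,C)$ of odd size, which gives $v(C)=0$. Thus $j=2$. The three edges of $H$ at any of its vertices form a member of $\mathcal D$, so $C$ induces a $2$-factor of $H$. An odd cycle of this factor would give an odd cut of $H$ missed by $C$. All its cycles are therefore even. Color them with two colors and give the remaining perfect matching the third.

Conversely, take a $3$-edge-coloring of $H$. Let $C$ consist of two color classes, the three edges at $w$, and one edge $a_ir$ for each $i$. Every color class meets every odd cut of $H$. Thus $C$ has at least two edges in each such cut, and exactly two if the cut has size three. The four kinds of odd sets of new vertices have $3$, $2$, $3$, and $6$ edges of $C$ in their cuts. Hence $v(C)=2$ and $C$ isolates $\delta(w)$.
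\end{proof}

\begin{example}[$K_4$ and the Petersen graph]
For these two choices of $H$, the odd cuts with three edges are the vertex cuts. No coalition isolates one of them, since the slacks at the vertices of $H$ have an even sum. Each edge of $H$ forces the coefficients at its two ends to sum to at least $\varepsilon$. As $H$ is connected, regular and nonbipartite, their total is least only when all of them equal $\varepsilon/2$. The star at $w$ together with a perfect matching of $H$ forces $\mu_{\delta(w)}\ge\varepsilon/2$. These bounds can be attained together, so a cut has coefficient $\varepsilon$ if some coalition isolates it, and $\varepsilon/2$ otherwise.

For $H=K_4$ the coefficients sum to $6\varepsilon$. The nucleolus pays $1/3$ to each edge at $w$ and $1/6$ to every other edge. For the Petersen graph they sum to $17\varepsilon/2$. The nucleolus pays $3/17$ to each edge at $w$ and $2/17$ to every other edge.
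\end{example}

\end{document}
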